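\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\Hy}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title{Topological rigidity of Haken manifolds by an area estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57M50}
\keywords{Haken manifold, Seifert fibered space, simplicial volume,
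nonzero degree map, straightening}

\begin{abstract}
For a closed Haken manifold $N$, let $\|N\|$ be the Gromov simplicial volume and
let $\Vol(N)$ be the sum of the absolute Euler characteristics of the base
orbifolds of the Seifert pieces. P.~Derbez proved that a nonzero degree map
$f\co M\to N$ with $\|M\|=\abs{\deg f}\,\|N\|$ satisfies $\Vol(M)\geq\Vol(N)$, and
is homotopic to a covering when equality holds.

We give a short proof. We straighten $f$ so that each Seifert piece $S$ of $M$ has
an image which either has measure zero or lies over a set of area at most
$2\pi\Vol(S)$ in a base orbifold of $N$. The inequality then follows from the
surjectivity of $f$, and in the case of equality $f$ embeds the Bass--Serre tree
of $M$ in that of $N$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two volumes of a Haken manifold}
All 3-manifolds are oriented. Let $N$ be a closed Haken manifold. Its
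JSJ-decomposition cuts it into hyperbolic pieces, whose disjoint union is written
$\cH(N)$, and Seifert pieces. The simplicial volume $\|N\|$ is the
$l^1$-seminorm of the real fundamental class. It is a fixed positive multiple of
the hyperbolic volume of $\cH(N)$ (see \cite{G}, \cite{S1}), so it ignores the
Seifert pieces. To measure these, Derbez \cite{D2} sets
$\Vol(S)=\abs{\chi(\cO_S)}$ for a Seifert piece $S$ with base orbifold $\cO_S$, and
$$\Vol(N)=\sum_{S}\Vol(S),\qquad \tau(N)=(\Vol(N),\|N\|).$$

\subsection{Comparison and rigidity}
We give a new proof of the following two results, which are Theorems 1.2 and 1.3
of \cite{D2}. The second is the main theorem of that paper.

\begin{theorem}[P. Derbez]\label{comparison}
Let $M$ and $N$ be closed Haken manifolds and let $f\co M\to N$ have degree
$d\neq0$. If $\|M\|=\abs d\,\|N\|$, then $\Vol(M)\geq\Vol(N)$.
\end{theorem}

\begin{theorem}[P. Derbez]\label{rigidity}
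Let $M$ and $N$ be closed Haken manifolds and let $f\co M\to N$ have degree
$d\neq0$. If $\|M\|=\abs d\,\|N\|$ and $\Vol(M)=\Vol(N)$, then $f$ is homotopic to
a covering with $\abs d$ sheets.
\end{theorem}

\begin{remark}
The proof shows that $\Vol(N)$ is already bounded by the volume of those Seifert
pieces of $M$ whose groups have non-abelian image (Proposition \ref{thick}). This
answers the question asked in \cite[Remark 4.2]{D2}.
\end{remark}

\subsection{Known results}
\subsubsection{Two rigidity theorems}
Besides the geometric decomposition, we use two substantial theorems. Both are
also used in \cite{D2}.

\begin{theorem}[F. Waldhausen {\cite[Theorem 6.1]{Wa}}]\label{wald}
A $\pi_1$-injective map between closed Haken manifolds is homotopic to a covering.
\end{theorem}

\begin{theorem}[T. Soma {\cite[Theorem 1]{S2}}]\label{soma}
A map $f\co M\to N$ of degree $d>0$ between closed Haken manifolds with
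$\|M\|=d\|N\|$ is homotopic to a map which restricts to a $d$-sheeted covering
$\cH(M)\to\cH(N)$.
\end{theorem}

Soma's theorem extends the Gromov--Thurston rigidity theorem for hyperbolic
manifolds. It says nothing about Seifert pieces, and it is empty for graph
manifolds.

\subsubsection{Earlier proofs and methods}
S.~Wang proved Theorem \ref{rigidity} for virtual torus bundles \cite{W1} and for
self-maps \cite{W2}. The only proof of the general case known to us is that of
Derbez. It first removes the JSJ tori on which $f$ is not $\pi_1$-injective, by
Dehn fillings developed in \cite{Ro} and \cite{D1}. It then builds a series of
finite coverings from separability theorems, and estimates the first Betti number
of a complex made from base surfaces and from the preimage of a horizontal
surface. None of these steps is needed below.

We keep from \cite{D2} the idea of dividing $M$ into a thick and a thin part, and
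of sending thin pieces to vertical tori. Our estimate is a version of Thurston's
area bound for straightened surfaces \cite{Th}. Straightening in the pieces of the
target has been applied to nonzero degree maps before. Derbez \cite{D3} uses
signed areas of straight triangles in the bases to obtain a different covering
criterion, stated in $l^1$-homology, and Y.~Liu \cite{L} uses area bounds to prove
finiteness theorems for dominated manifolds.

\subsection{Organization of the paper}
Section 2 fixes notation and proves two standard lemmas on fundamental groups.
In Section 3 we put $f$ in a standard form. Its thin part has an image of measure
zero, and each thick Seifert piece $S$ is sent over a subset $D_S$ of a base
orbifold of $N$, with $\Area(D_S)\leq2\pi\Vol(S)$. In Section 4 we observe that
the sets $D_S$ must cover all the base orbifolds of $N$. The main difficulty in
\cite{D2} is that the vertical tori which carry the thin part may cross each
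other. Here this does not matter, since their union has measure zero. Section 5
contains the proofs of the two theorems.

\section{Preliminaries}

A closed Haken manifold is aspherical. Hence its fundamental group is torsion
free, and maps into it from a connected complex are classified up to homotopy by
conjugacy classes of homomorphisms. We count the trivial group as cyclic. An
\emph{orbifold} is a compact connected 2-orbifold whose only singularities are
cone points.

\subsection{Blocks, walls and flats}
We recall the geometric decomposition of a closed Haken manifold $N$; see
\cite{JS}, \cite{Sc} and \cite[Chapters 1 and 2]{AFW}. If $\tau(N)=0$, then $N$ is
finitely covered by a torus bundle over the circle. Assume that $\tau(N)\neq0$. In
the JSJ-family, replace the boundary of each piece which is a twisted $I$-bundle
by its core Klein bottle. The resulting family $\cT_N$, possibly empty, cuts $N$
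into compact manifolds which from now on are called the \emph{pieces}. Each is
hyperbolic, or is Seifert fibered over an orbifold with $\chi<0$. The pieces we
have discarded contribute nothing to $\Vol(N)$.

The preimage of $\cT_N$ in the universal cover $\wt N$ is a union of planes, the
\emph{walls}. They cut $\wt N$ into closed \emph{blocks}, which are universal
covers of pieces. The dual graph is a tree on which $\pi_1N$ acts, possibly with
inversions. We write $G_B$ for the stabilizer of a block $B$. It contains a
non-abelian free group, and $G_B\cap G_{B'}\simeq\Z^2$ if $B$ and $B'$ are
adjacent. If $B$ is a Seifert block, $Z_B\lhd G_B$ denotes the infinite cyclic
group generated by the regular fiber. Then:
\begin{itemize}
\item[(W1)] the subgroup of $G_B$ preserving each of two distinct walls of $B$ is
trivial if $B$ is hyperbolic, and is $Z_B$ if $B$ is Seifert;
\item[(W2)] if $B$ and $B'$ are adjacent Seifert blocks, then $Z_B$ and $Z_{B'}$
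are subgroups of $G_B\cap G_{B'}$ with trivial intersection.
\end{itemize}
Property (W2) expresses the minimality of the JSJ-family.

Let $B$ be a Seifert block and $\Sigma=B/G_B$. Give $\cO_\Sigma$ a hyperbolic
metric with geodesic boundary. Its area is $2\pi\Vol(\Sigma)$. Its universal cover
is a closed convex set $C_B\subset\Hy^2$, on which
$\Gamma_B=G_B/Z_B=\pi_1\cO_\Sigma$ acts, and the Seifert fibration lifts to an
equivariant bundle $p_B\co B\to C_B$ with fiber $\R$. A nontrivial element of
$\Gamma_B$ is either a rotation of finite order about a point of $C_B$, or has
infinite order and preserves exactly one geodesic, its \emph{axis}, which lies in
$C_B$. A subgroup of $\Gamma_B$ which is virtually abelian, or which has a
nontrivial cyclic normal subgroup, fixes a point of $C_B$ or preserves an axis.

A \emph{flat} is a wall or a plane $p_B^{-1}(\ell)$, where $\ell\subset C_B$ is an
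axis. The stabilizer of a flat is a torus group or a Klein bottle group.

\subsection{Subgroups with a cyclic normal subgroup}
The next lemma is a form of the description of centralizers due to Jaco and Shalen
\cite{JS}. We deduce it from the acylindricity of the tree (compare
\cite[Lemma 2.3]{WZ}).

\begin{lemma}\label{groups}
Suppose that $\tau(N)\neq0$, and let $H\subset\pi_1N$ be a subgroup with an
infinite cyclic normal subgroup $\langle z\rangle$.
\begin{itemize}
\item[(i)] If $H$ is virtually abelian, then it is cyclic or preserves a flat.
\item[(ii)] Otherwise $H$ preserves a Seifert block $B$, and $z\in Z_B$.
\item[(iii)] If $H\simeq\Z^2$, then $H$ preserves exactly one flat $P_H$, and
$P_H$ lies in every block preserved by $H$.
\end{itemize}
\end{lemma}

\begin{proof}
By (W1) and (W2), only the identity fixes a segment of three edges in the tree. If
$z$ fixes no point of the tree, then $H$ preserves the line along which $z$
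translates, and acts faithfully on it. Being torsion free, $H$ is then cyclic.
Otherwise the fixed set of $z$ is a bounded subtree, and $H$ fixes its center. So
$H$ preserves a wall, in which case (i) holds, or a block $B$.

Suppose that $H$ preserves a hyperbolic block $B$. If $z$ is loxodromic then $H$
is cyclic, and if $z$ is parabolic then $H$ preserves a wall of $B$. Suppose that
$H$ preserves a Seifert block $B$, and that $H$ is virtually abelian or
$z\notin Z_B$. Then the image of $H$ in $\Gamma_B$ fixes a point or preserves an
axis. In the first case $H$ acts freely and properly on a fiber of $p_B$ and is
cyclic. In the second case it preserves a flat in $B$. This proves everything
except the uniqueness in (iii).

A flat determines a point of the tree, which is a vertex or the midpoint of an
edge. If $H\simeq\Z^2$ preserves two flats, it fixes the segment between the
corresponding points. Hence it preserves some block $B$ and two distinct flats in
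$B$. By (W1), $B$ is Seifert. But the image of $H$ in $\Gamma_B$ contains an
element of infinite order, and this cannot preserve two geodesics.
\end{proof}

\subsection{Homomorphisms of orbifold groups}
The following fact is classical for surfaces.

\begin{lemma}\label{hopf}
Let $\cO$ and $\cO'$ be orbifolds with $\chi<0$, both closed or both with
boundary, and let $\rho\co\pi_1\cO\to\pi_1\cO'$ have image of finite index. Then
$\abs{\chi(\cO)}\geq\abs{\chi(\cO')}$, and equality implies that $\rho$ is
injective.
\end{lemma}

\begin{proof}
Choose an orientable surface $F'$ which covers $\cO'$ with finite degree $n'$ and
whose group lies in the image of $\rho$. The subgroup $\rho^{-1}(\pi_1F')$ defines
a covering $\widehat\cO$ of $\cO$ of degree $n\leq n'$. Let $F$ be the underlying
surface of $\widehat\cO$. Since $\pi_1F'$ is torsion free, $\rho$ induces an
epimorphism $\pi_1F\to\pi_1F'$. The Betti numbers satisfy
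$\beta_1(F)\geq\beta_1(F')$ and $\beta_2(F)\leq\beta_2(F')$, so
$$n\abs{\chi(\cO)}=-\chi(\widehat\cO)\geq-\chi(F)\geq-\chi(F')=n'\abs{\chi(\cO')}.$$
If $\chi(\cO)=\chi(\cO')$, then $\widehat\cO$ has no cone points, and $F$ and $F'$
have the same Betti numbers and therefore isomorphic groups. Free groups and
surface groups are Hopfian. So $\rho$ is injective on $\pi_1\widehat\cO$, which
contains $\ker\rho$.
\end{proof}

\section{A standard form for nonzero degree maps}

In Sections 3 and 4, $f\co M\to N$ is a map of degree $d>0$ between closed Haken
manifolds, with $\|M\|=d\|N\|$, $\tau(M)\neq0$ and $\tau(N)\neq0$.

In the domain we take the pieces to be disjoint submanifolds, separated by a
regular neighborhood $W(\cT_M)$ of $\cT_M$. In the target we simply cut along
$\cT_N$. Thus a piece $\Sigma$ of $N$ has a natural map to $N$ which is injective
on its interior, and a map \emph{into $\Sigma$} is one which factors through
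$\Sigma\to N$.

\subsection{The thick-thin decomposition}

\begin{definition}
A Seifert piece $S$ of $M$ with regular fiber $h$ is \emph{thick} if
$f_*(h)\neq1$ and $f_*(\pi_1S)$ is not virtually abelian. Otherwise it is
\emph{thin}. The union of $W(\cT_M)$ and the thin pieces is $M_{\rm thin}$, and
the union of the other pieces is $M_{\rm thick}$.
\end{definition}

This thick part is contained in the one of \cite{D2}, which consists of all pieces
with non-abelian image.

\begin{definition}
A map $u$ from a torus $T$ to $N$ is \emph{straight} if either
\begin{itemize}
\item[(a)] $u$ is $\pi_1$-injective and its lift $\wt T\to\wt N$ has image in the
flat $P_A$, where $A=u_*(\pi_1T)$; or
\item[(b)] $u$ is a $\pi_1$-surjective map $T\to S^1$ followed by a smooth loop
$S^1\to N$.
\end{itemize}
\end{definition}

Every $u$ is homotopic to a straight map. Indeed, if $u_*$ is injective then
$\wt N/A$ deformation retracts to $P_A/A$. If not, then $A$ is cyclic, being
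torsion free.

\begin{proposition}\label{standard}
The map $f$ is homotopic to a map $g$ which is straight on the boundary tori of
all the pieces and has the following properties.
\begin{itemize}
\item[(i)] It restricts to a $d$-sheeted covering $\cH(M)\to\cH(N)$.
\item[(ii)] It maps each thick Seifert piece $S$ into a Seifert piece $\Sigma$ of
$N$, and the projection $D_S$ of $g(S)$ to $\cO_\Sigma$ satisfies
$$\Area(D_S)\leq2\pi\Vol(S).$$
The inequality is strict if $g$ fails to be $\pi_1$-injective on some component
of $\partial S$.
\item[(iii)] The set $g(M_{\rm thin})$ has measure zero.
\end{itemize}
\end{proposition}

The proof uses one lemma for each of the two parts.

\subsection{Straightening the thick part}

\begin{lemma}\label{area}
Let $\cO$ be an orbifold with $\chi(\cO)<0$ and $\partial\cO\neq\emptyset$, let
$B$ be a Seifert block of $\wt N$, and let $\rho\co\pi_1\cO\to\Gamma_B$ be a
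homomorphism. There is a $\rho$-equivariant map $\phi\co\wt\cO\to C_B$ such that:
\begin{itemize}
\item[(i)] a boundary line with stabilizer $\langle c\rangle$ is sent onto the
axis of $\rho(c)$ if $\rho(c)$ has infinite order, and to a point otherwise;
\item[(ii)] the image of $\phi$ projects to a set of area at most
$2\pi\abs{\chi(\cO)}$ in $C_B/\Gamma_B$, and the inequality is strict if some
boundary line is sent to a point.
\end{itemize}
\end{lemma}

\begin{proof}
For $c\in\pi_1\cO$, let $\Min(c)\subset C_B$ be the axis of $\rho(c)$ if $\rho(c)$
has infinite order, and its fixed set otherwise. Choose a boundary circle
$\delta$, taking one whose image under $\rho$ has finite order if there is one,
and choose $v\in\delta$. Let $s$ be the number of other boundary circles, let
$m_1,\dots,m_r$ be the orders of the cone points, and write the Euler
characteristic of the underlying surface as $1-k-s$.

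\emph{The regions.} Using simple loops which meet only at $v$, cut off a monogon
around each cone point and an annulus along each boundary circle other than
$\delta$. Then $k$ further loops cut the rest into a polygon with $2k+r+s+1$
sides. This number is at least 3 because $\chi(\cO)<0$. Diagonals divide the
polygon into $2k+r+s-1$ triangles. Every loop drawn, and also the loop $\delta$,
is a side of one of these triangles. We call the triangles, annuli and monogons
\emph{regions}. Give a region $R$ the weight $\omega(R)=\pi-2\pi/m_j$ if it is the
$j$-th monogon, and $\omega(R)=\pi$ otherwise. Then
\begin{equation}\label{weights}
\sum_R\omega(R)=\pi\Big(2k+2s-1+\sum_j\big(2-2/m_j\big)\Big)
=2\pi\abs{\chi(\cO)}+\pi .
\end{equation}

\emph{The map.} Let $v_0$ be a lift of $v$, and let $c_0$ generate the stabilizer
of the boundary line through $v_0$. Choose $\phi(v_0)\in\Min(c_0)$. By
equivariance this defines $\phi$ on all lifts of $v$. Cut each monogon or annulus
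along an arc from $v$ to its cone point or to its boundary circle in
$\partial\cO\setminus\delta$. It then lifts to a triangle $(\wt v,w,c\wt v)$ or to
a quadrilateral $(\wt v,w,cw,c\wt v)$, where $\wt v$ is a lift of $v$ and $c$
generates the stabilizer of $w$ or of the boundary line through $w$. Divide each
quadrilateral by a diagonal. Let $\phi(w)$ be the point of $\Min(c)$ nearest to
$\phi(\wt v)$. Extend $\phi$ equivariantly, sending edges to geodesic segments and
triangles to geodesic triangles, possibly degenerate. Then (i) holds.

\emph{The area of a region.} Let $a(R)$ be the sum of the areas of the one or two
geodesic triangles coming from $R$. The area in (ii) is at most $\sum_Ra(R)$. If
no edge in $R$ is collapsed to a point, let $\theta(R)$ be the sum of the angles
of these triangles at the corners coming from $v$. Then
\begin{equation}\label{gb}
a(R)+\theta(R)\leq\omega(R).
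\end{equation}
Indeed, the area and the angles of a geodesic triangle add up to $\pi$. For the
$j$-th monogon, $\rho(c)$ is a nontrivial rotation of order dividing $m_j$, so the
angle at $\phi(w)$ is at least $2\pi/m_j$. For an annulus, the sides of the
quadrilateral meet at right angles at $\phi(w)$ and $\phi(cw)$, so the angles of
the two triangles at these points add up to at least $\pi$.

Moreover, every region satisfies
\begin{equation}\label{strict}
a(R)=0\quad\text{or}\quad a(R)<\omega(R).
\end{equation}
If no edge in $R$ is collapsed, this follows from \eqref{gb}, because $a(R)>0$
implies $\theta(R)>0$. If an edge is collapsed, then one of the triangles has area
zero; only an annulus has a second one, and its area is less than $\pi$.

\emph{First case: some edge is collapsed.} This includes the case where a boundary
line is sent to a point. We claim that $a(R)=0$ for some region of weight $\pi$.
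If a loop at $v$ is collapsed, take a triangle of which it is a side. If an edge
$[w,cw]$ is collapsed, then so is the loop $\delta$, by the choice of $\delta$. If
a cutting arc or the diagonal of a quadrilateral is collapsed, then
$\phi(\wt v)\in\Min(c)$. In that case either the loop $[\wt v,c\wt v]$ is
collapsed, or the region is an annulus sent into an axis. This proves the claim.
By \eqref{weights} the other regions have total weight $2\pi\abs{\chi(\cO)}>0$, so
\eqref{strict} gives $\sum_Ra(R)<2\pi\abs{\chi(\cO)}$.

\emph{Second case: no edge is collapsed.} The images of the two boundary edges at
$v_0$ leave $\phi(v_0)$ in opposite directions along the axis of $\rho(c_0)$. The
corners at $v_0$ form a chain from one of these edges to the other. The triangle
inequality for angles gives $\sum_R\theta(R)\geq\pi$. By \eqref{weights} and
\eqref{gb}, $\sum_Ra(R)\leq2\pi\abs{\chi(\cO)}$.
\end{proof}

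\subsection{Collapsing the thin part}

\begin{lemma}\label{thin}
Let $X$ be a compact connected 3-manifold whose boundary consists of tori, and let
$u\co X\to N$ be straight on each of them. If $H=u_*(\pi_1X)$ is cyclic or
preserves a flat, then $u$ is homotopic relative to $\partial X$ to a map whose
image has measure zero.
\end{lemma}

\begin{proof}
Lift $u$ to $\hat u\co X\to\wt N/H$. Choose a smooth homotopy equivalence
$j\co K\to\wt N/H$ as follows. If $H$ is cyclic, $K$ is a point or a circle.
Otherwise $H$ preserves a flat $P$, and $j$ is the inclusion of the surface
$K=P/H$.

By the uniqueness in Lemma \ref{groups}(iii), $\hat u$ sends each boundary torus
of type (a) into $P/H$. On a boundary torus of type (b), $\hat u$ factors through
a smooth loop $\gamma$ in $\wt N/H$. Choose a smooth loop $\gamma'$ in $K$ and a
smooth homotopy from $\gamma$ to $j\gamma'$. Attach the mapping cylinder of
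$\gamma'$ to $K$, and extend $j$ over it by the homotopy. After doing this for all
tori of type (b), $K$ is a complex of dimension at most 2, $j$ is a piecewise
smooth homotopy equivalence, and $\hat u|\partial X=jq$ for some
$q\co\partial X\to K$. Since $j$ is a homotopy equivalence, $q$ extends to $X$ so
that $jq$ is homotopic to $\hat u$ relative to $\partial X$. The projection of
$j(K)$ to $N$ has measure zero.
\end{proof}

\subsection{Proof of Proposition \ref{standard}}
The pieces of $M$ are disjoint, so we may homotope $f$ on each of them separately
and extend the homotopies to $M$.

\emph{Hyperbolic pieces.} We use the covering given by Theorem \ref{soma}. It is
straight on the boundary, since it lifts to maps sending boundary planes to walls.

\emph{Thick Seifert pieces.} Let $S=b/G_b$ be thick, where $b$ is a block of
$\wt M$. By Lemma \ref{groups}(ii) there is a Seifert block $B$ of $\wt N$ with
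$f_*(G_b)\subset G_B$ and $1\neq f_*(Z_b)\subset Z_B$. Put $\Sigma=B/G_B$. Then
$f_*$ induces a homomorphism $\rho_S\co\pi_1\cO_S\to\Gamma_B$, and $f|S$ is
homotopic to a map into $\Sigma$. If $S$ is closed, then $S=M$. Since $d\neq0$,
the piece $\Sigma$ is then closed and $\rho_S$ has image of finite index, so (ii)
follows from Lemma \ref{hopf}.

If $\partial S\neq\emptyset$, let $\phi$ be the map given by Lemma \ref{area} for
$\rho_S$. The space
$$\{(x,y)\in b\times B:\ \phi(p_b(x))=p_B(y)\}/G_b$$
is a bundle over $S$ with fiber $\R$, so it has a section. A section is an
$f_*$-equivariant map $b\to B$ lying over $\phi$. It descends to a map
$g\co S\to\Sigma$ which is homotopic in $N$ to $f|S$, and
$\Area(D_S)\leq2\pi\Vol(S)$.

Let $T$ be a component of $\partial S$, and let $c\in\pi_1\cO_S$ be the class of
the circle below it. If $\rho_S(c)$ has infinite order, then $g|T$ is
$\pi_1$-injective and $\wt T$ is sent into the flat over the axis of $\rho_S(c)$.
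So $g|T$ is straight of type (a). Otherwise $\wt T$ is sent into a single fiber
$L$ of $p_B$. The nontrivial group $A=f_*(\pi_1T)$ preserves $L$, and the
factorization $T\to L/A\to N$ shows that $g|T$ is straight of type (b). In this
case the area inequality is strict, by Lemma \ref{area}.

\emph{Thin pieces.} Let $S$ be thin, with regular fiber $h$. Suppose that
$f_*(h)=1$. As $\pi_1N$ is torsion free, $f_*|\pi_1S$ factors through the group of
the underlying surface of $\cO_S$. So $f|S$ is homotopic to the projection onto
this surface followed by a smooth map to $N$, as in \cite{Ro} and \cite{D1}. This
composite is straight on $\partial S$ and its image has measure zero. If
$f_*(h)\neq1$, then $f_*(\pi_1S)$ is cyclic or preserves a flat, by Lemma
\ref{groups}(i). We make $f$ straight on $\partial S$ and apply Lemma \ref{thin}.

\emph{The components of $W(\cT_M)$.} The map is now straight on the boundary of
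each such component $X$. The image of $\pi_1X$ is a torsion free quotient of a
torus group or a Klein bottle group. It is therefore virtually abelian, and it is
trivial or has an infinite cyclic normal subgroup. By Lemma \ref{groups}(i), Lemma
\ref{thin} applies to $X$. The resulting homotopy is relative to $\partial X$, so
it does not disturb the pieces. \qed

\section{The volume of the thick part}

Let $g$ be given by Proposition \ref{standard}, and let $\Vol(M_{\rm thick})$ be
the sum of $\Vol(S)$ over the thick Seifert pieces.

\begin{proposition}\label{thick}
We have $\Vol(N)\leq\Vol(M_{\rm thick})\leq\Vol(M)$. If $\Vol(M)=\Vol(N)$, then:
\begin{itemize}
\item[(i)] every Seifert piece $S$ of $M$ is thick, and $\Area(D_S)=2\pi\Vol(S)$;
\item[(ii)] $D_S\cap D_{S'}$ has area zero whenever $S\neq S'$;
\item[(iii)] $g$ is $\pi_1$-injective on every boundary torus of every piece.
\end{itemize}
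\end{proposition}

\begin{proof}
Since $d\neq0$, the map $g$ is onto. If the compact sets $D_S$ failed to cover a
base orbifold $\cO_\Sigma$ of $N$, then a nonempty open subset of the interior of
$\Sigma$ would miss $g(M_{\rm thick})$. It would then lie in $g(M_{\rm thin})$,
which has measure zero. So these sets cover all the base orbifolds, and
$$2\pi\Vol(N)=\Area\Big(\bigcup_{S\ {\rm thick}}D_S\Big)
\leq\sum_{S\ {\rm thick}}\Area(D_S)\leq2\pi\Vol(M_{\rm thick})\leq2\pi\Vol(M).$$
Every Seifert piece has positive volume, so equality throughout gives (i) and
(ii). Point (iii) follows from Proposition \ref{standard}(i) for hyperbolic
pieces, and from the strict inequality in Proposition \ref{standard}(ii) for
Seifert pieces.
\end{proof}

\section{Proof of the Theorems}

Reversing an orientation if necessary, we assume that $d>0$.

\subsection{Virtual torus bundles}
This case is known \cite{W1}, and we recall the argument. If $\tau(M)=0$, then
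$\pi_1M$ is virtually polycyclic, and so is the finite index subgroup
$f_*(\pi_1M)$ of $\pi_1N$. Thus $\pi_1N$ has no non-abelian free subgroup, and
$\tau(N)=0$. Both $\pi_1M$ and its image have cohomological dimension 3, and hence
Hirsch length 3. So $\ker f_*$ is finite, and therefore trivial. By Theorem
\ref{wald}, both theorems hold. If $\tau(N)=0$, then Theorem \ref{comparison} is
trivial, and the hypotheses of Theorem \ref{rigidity} imply $\tau(M)=0$.

\subsection{Proof of the comparison theorem}
We may now assume that $\tau(M)\neq0$ and $\tau(N)\neq0$. Then Theorem
\ref{comparison} is contained in Proposition \ref{thick}. \qed

\subsection{Proof of the rigidity theorem}
Assume in addition that $\Vol(M)=\Vol(N)$. By Theorem \ref{wald} it suffices to
show that $g_*$ is injective.

Let $\wt g\co\wt M\to\wt N$ be the $g_*$-equivariant lift of $g$. There are no
thin pieces, so $\wt g$ sends each block $b$ of $\wt M$ into a block $\Phi(b)$ of
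the same type, hyperbolic or Seifert, which is preserved by $g_*(G_b)$. This group
is not virtually abelian, so it preserves no wall and hence no other block. It
follows that $\Phi(\gamma b)=g_*(\gamma)\Phi(b)$ for all $\gamma\in\pi_1M$.

\subsubsection{Adjacent blocks have adjacent images}\label{adjacent}
Let $b$ and $b'$ be adjacent, and put $A=G_b\cap G_{b'}$. By Proposition
\ref{thick}(iii), $g_*$ is injective on $A\simeq\Z^2$. By Lemma \ref{groups}(iii),
the flat $P=P_{g_*(A)}$ lies in both $\Phi(b)$ and $\Phi(b')$. By straightness,
$\wt g$ sends the two boundary planes of $b$ and $b'$ which face each other into
$P$. Suppose that $\Phi(b)=\Phi(b')=B$.

If $B$ is Seifert, then $g_*$ sends $Z_b$ and $Z_{b'}$ into the cyclic group
$Z_B$. By (W2) they generate a subgroup of rank two in $A$, which is a
contradiction.

Suppose that $B$ is hyperbolic. An interior point of $\cH(N)$ outside
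$g(M_{\rm thin})$ has exactly $d$ preimages under $g$, and their signs add up to
$d$. So the covering $\cH(M)\to\cH(N)$ preserves orientation. Hence $\wt g$ maps
both $b$ and $b'$ onto $B$ by orientation preserving homeomorphisms, and it maps
both facing planes onto $P$ preserving the boundary orientations. The quotient by
$A$ of the slab between these planes is $T^2\times I$. The induced map
$T^2\times I\to\wt N/g_*(A)$ sends the oriented boundary to the class
$\pm2[P/g_*(A)]$, which must therefore vanish. This is impossible, because the
torus $P/g_*(A)$ is a deformation retract of $\wt N/g_*(A)$.

So $\Phi(b)$ and $\Phi(b')$ are distinct. Both contain $P$, so they are adjacent
and $P$ is their common wall. In particular $g$ sends the boundary of each piece
of $M$ into the boundary of the corresponding piece of $N$.

\subsubsection{The map is $\pi_1$-injective on each piece}\label{pieces}
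This is clear for hyperbolic pieces. For a Seifert piece $S$ we now have a map of
pairs $g|S\co(S,\partial S)\to(\Sigma,\partial\Sigma)$. By Proposition
\ref{thick}(i) and (ii), some interior point of $\Sigma$ lies over $D_S$, over no
other $D_{S'}$, and outside $g(M_{\rm thin})$. All its preimages under $g$ lie in
$S$, so $g|S$ has degree $d\neq0$.

It follows that $S$ and $\Sigma$ are both closed or both have boundary, that
$\rho_S$ has image of finite index, and that $g|S$ is onto. Thus
$D_S=\cO_\Sigma$, and Proposition \ref{thick}(i) gives $\Vol(S)=\Vol(\Sigma)$. By
Lemma \ref{hopf}, $\rho_S$ is injective. Since $S$ is thick, $g_*$ is also
injective on the fiber subgroup. Hence it is injective on $\pi_1S$.

\subsubsection{The map is $\pi_1$-injective}
By paragraph \ref{adjacent}, $\Phi$ is a map of trees which sends edges to edges.
Suppose that two distinct neighbors $b'$ and $b''$ of a block $b$ have the same
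image. Then $g_*(G_b\cap G_{b'})$ and $g_*(G_b\cap G_{b''})$ are subgroups of rank
two in $G_{\Phi(b)}\cap G_{\Phi(b')}\simeq\Z^2$, so their intersection has rank
two. By paragraph \ref{pieces}, $G_b\cap G_{b'}\cap G_{b''}$ also has rank two,
contrary to (W1). Thus $\Phi$ is locally injective, and a locally injective map of
trees is injective.

Finally, let $\gamma\in\ker g_*$ and let $b$ be any block. Then
$\Phi(\gamma b)=\Phi(b)$, so $\gamma\in G_b$, and $\gamma=1$ by paragraph
\ref{pieces}. Theorem \ref{rigidity} follows. \qed

\end{document}
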